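# The exact range of the Beurling dimensions and densities of spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that the Beurling dimensions of the spectra of a Moran measure with consecutive digits and bounded bases fill an interval. We remove the boundedness assumption and determine the exact range of the Beurling density for every gauge function, including the critical power. We also show that the intermediate value conjectures for general singular spectral measures are false. On the line, the possible sets of Beurling dimensions are exactly the nonempty analytic subsets of $[0,1]$, and some singular continuous measures have only one spectrum up to translation and reflection.

## 1. Introduction

Measures are compactly supported probability measures on $\mathbb R$. Put $e_\xi(x)=e^{2\pi i\xi x}$ and $\hat\mu(\xi)=\int e_\xi\,d\mu$. A set $\Lambda$ is *orthogonal* for $\mu$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\mu)$. It is a *spectrum* if this system is also complete.

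A *gauge* is a positive function $\varphi$ on $(0,\infty)$ with $\varphi(h)\to\infty$ as $h\to\infty$. We specify gauges only for large $h$. Define
$$n_\Lambda(h)=\sup_x\#\big(\Lambda\cap(x-h,x+h)\big),$$
$$D^+_\varphi(\Lambda)=\limsup_{h\to\infty}\frac{n_\Lambda(h)}{\varphi(h)},\qquad \dim\Lambda=\limsup_{h\to\infty}\frac{\log n_\Lambda(h)}{\log h}.$$
Write $D_s^+$ when $\varphi(h)=h^s$. We study the sets
$$\operatorname{Dim}(\mu)=\{\dim\Lambda:\Lambda\text{ a spectrum}\},\qquad G_s(\mu)=\{D_s^+(\Lambda):\Lambda\text{ a spectrum},\ \dim\Lambda=s\}.$$

Let $b_n\ge2$ be integers and $B_n=b_1\cdots b_n$. Let $\mathcal D_n\subset\mathbb Z$ be finite sets with $q_n=\#\mathcal D_n\geq 2$ and $\sum_n\max_{d\in\mathcal D_n}|d|/B_n<\infty$. With $\delta_F$ the uniform measure on $F$, put
$$\mu=\delta_{\mathcal D_1/B_1}*\delta_{\mathcal D_2/B_2}*\cdots=\mu_n*\mu_{>n},\tag{1}$$
where $\mu_n$ consists of the first $n$ factors. Note that $\hat\mu_n$ has period $B_n$. Put $Q_n=q_1\cdots q_n$, $B_0=Q_0=1$, and
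$$\kappa=\limsup_n\frac{\log Q_n}{\log B_n}.$$

### Previous results

Every spectrum satisfies
$$\dim_F\mu\le\dim\Lambda\le\overline{\dim}_e\mu,\tag{2}$$
where the outer terms are the Fourier dimension [7] and the upper entropy dimension [11]. Spectra of dimension zero were constructed by Dai, He and Lai [3] and by An and Lai [2]. The best intermediate value results on the line known to us are the following.

* Li and Wu [8] treat $\mathcal D_n=\{0,\dots,q_n-1\}$ with $2\le b_n/q_n\in\mathbb N$ for all $n$ and $\sup b_n<\infty$. They prove $\operatorname{Dim}(\mu)=[0,\kappa]$, with continuum many spectra for each value.
* Lu (see [10, Theorem A]) proves the same for self-similar measures generated by a Hadamard triple with $q<b$. Wang and Yang [13] realize all dimensions in $[0,\kappa]$ for random convolutions of finitely many such triples.
* Liu and Yan [9] and Lu [10] prove $G_s(\mu)=[0,\infty]$ for these self-similar measures when $0<s<\kappa$. Their theorems exclude the critical exponent $s=\kappa$.
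* At $s=\kappa$, Wu and Wu [14] find the sharp upper bound for the densities of *regular* maximal orthogonal sets of self-similar measures with consecutive digits.

The papers [10, 13] also control dilates of spectra, which we do not consider.

Two conjectures about arbitrary singular continuous spectral measures are stated in [9].

* Conjecture 1.1 there says that $\operatorname{Dim}(\mu)=[\dim_F\mu,\overline{\dim}_e\mu]$.
* Conjecture 1.2, attributed there to Dai, Fu and He, says that each nonempty $G_s(\mu)$ is a bounded interval, each of whose values is attained by continuum many spectra containing $0$. By [9, 10], boundedness must be dropped below the critical exponent.

### New results

"Continuum many spectra" will mean continuum many subsets of $\mathbb Z$. These represent continuum many translation classes.

**Theorem A.** Let $\mathcal D_n=\{0,\dots,q_n-1\}$ and $b_n=q_nr_n$, where $r_n\in\mathbb N$ and $r_n\ge2$ for infinitely many $n$. No boundedness is assumed. Put $\rho_n=B_n/q_n$, and let $\Lambda^\circ$ be the set of finite sums $\sum x_n\rho_n$ with $x_n\in\mathcal D_n$.

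1. $\Lambda^\circ$ is a spectrum, and $n_\Gamma(h)\le n_{\Lambda^\circ}(h)$ for every orthogonal set $\Gamma$ and every $h>0$.
2. For every gauge $\varphi$, the values of $D_\varphi^+$ on spectra form exactly the interval $[0,D_\varphi^+(\Lambda^\circ)]$.
3. $\operatorname{Dim}(\mu)=[0,\kappa]$ and $\kappa=\overline{\dim}_e\mu$. For $0<s\le\kappa$ we have $G_s(\mu)=[0,D_s^+(\Lambda^\circ)]$, which is $[0,\infty]$ if $s<\kappa$.
4. If $q_n=q$ and $b_n=b$ for all $n$, then
$$G_\kappa(\mu)=\left[0,\Big(\frac{2q(b-1)}{b(q-1)}\Big)^{\kappa}\right].$$

Every value in 2–4 is attained by continuum many spectra.

Spectrality of these measures is due to An and He [1]. The first sentence of part 3, with the cardinality statement, contains both main theorems of [8]. The assumption that $r_n\geq2$ infinitely often is necessary, since otherwise $\mu$ is absolutely continuous and all its spectra have dimension $1$.

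Theorem A rests on a dichotomy for general digit sets. Call a spectrum $\Lambda\subset\mathbb Z$ of (1) a *tree spectrum* if for infinitely many $n$, called *levels*,
$$\lambda,\lambda'\in\Lambda,\quad\lambda\not\equiv\lambda'\pmod{B_n}\quad\Longrightarrow\quad\hat\mu_n(\lambda-\lambda')=0.$$

**Theorem B.** Let $\Lambda$ be a tree spectrum of the measure (1).

1. If $\hat\mu$ does not tend to $0$ at infinity, then for every gauge $\varphi$ and every $0\le c<D_\varphi^+(\Lambda)$, continuum many spectra have $D_\varphi^+=c$.
2. If $\hat\mu$ tends to $0$ at infinity, then for some gauge $\varphi$ every spectrum has $D_\varphi^+=\infty$.

Corollary 5 below applies this to general Hadamard triples. For arbitrary singular spectral measures there is no intermediate value property at all. Recall that a nonempty set is *analytic* if it is a continuous image of $\mathbb N^{\mathbb N}$. Every nonempty Borel set is analytic.

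**Theorem C.**

1. A set equals $\operatorname{Dim}(\mu)$ for some singular continuous spectral measure $\mu$ on $\mathbb R$ if and only if it is a nonempty analytic subset of $[0,1]$.
2. For every $0<s<1$ and every nonempty analytic $E\subset[0,\infty]$, some such measure has $\operatorname{Dim}(\mu)=\{s\}$ and $G_s(\mu)=E$.
3. For every $t\in[0,1]$, some such measure has exactly one spectrum up to translation and reflection, and this spectrum has dimension $t$.

By (2), a measure with $\operatorname{Dim}(\mu)=\{0,1\}$ disproves the first conjecture. Part 2 with $E=\{1,2\}$ disproves the interval assertion of the second conjecture, and part 3 disproves its cardinality assertion. The proof describes all spectra of the measures constructed. Li and Wu [8] remarked that they knew no singular spectral measure for which this had been done.

The tree structure of spectra goes back to [4, 3]. Splitting a spectrum into a prescribed part and a sparse part is the strategy of [8–10, 13]. The proof of Theorem C uses generalized Riesz products, with a greedy step in the spirit of the construction of unitary bases in [6].

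## 2. Proof of Theorem B

**Lemma 1.** If $X\subset\mathbb Z$ and $0\le c<D_\varphi^+(X)$, then some $A\subset X$ has $D_\varphi^+(A)=c$.

*Proof.* We may assume $c>0$. Put $D=D_\varphi^+(X)$.

Suppose $D<\infty$, and put $\theta=c/D$. Index $X$ increasingly by consecutive integers, and keep the $i$-th point when $\lfloor\theta i\rfloor>\lfloor\theta(i-1)\rfloor$. The resulting set satisfies $|n_A(h)-\theta n_X(h)|\le1$, as required.

Suppose $D=\infty$. Choose, greedily, a maximal $A\subset X$ such that $n_A(h)\le c\varphi(h)+1$ for all $h$. Then $D_\varphi^+(A)\le c$. If this inequality is strict, there is $H$ with $n_A(h)\le c\varphi(h)$ for $h\ge H$. By maximality, every $x\in X\setminus A$ lies in an open interval of some radius $h$ that contains more than $c\varphi(h)$ points of $A$. Necessarily $h<H$, so $\operatorname{dist}(x,A)<2H$. Hence $n_X\le(4H+1)n_A$, which contradicts $D=\infty$. ∎

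In the next two lemmas, $\mu$ is given by (1) and $\hat\mu$ does not tend to $0$.

**Lemma 2.** There are a constant $z\in(0,1]$ and positive integers $k_j\in B_j\mathbb Z$ such that $e_{k_j}\to z$ weakly in $L^2(\mu)$.

*Proof.* Choose $\xi_i\to+\infty$ with $|\hat\mu(\xi_i)|\ge\beta>0$. Pass to a subsequence such that $e_{\xi_i}$ converges weakly to some $g$, and $\xi_i$ converges in $\mathbb R/B_j\mathbb Z$ for every $j$. Then
$$\lim_i\lim_l\hat\mu(\xi_l-\xi_i)=\|g\|^2=:z\ge\beta^2.$$
For fixed $j$, large $i$ and much larger $l$, the number $\xi_l-\xi_i$ is arbitrarily close to a positive multiple of $B_j$. Since $\hat\mu$ is uniformly continuous, we obtain positive $k_j\in B_j\mathbb Z$ with $\hat\mu_{>j}(k_j)=\hat\mu(k_j)\to z$.

For fixed $\xi$,
$$|\hat\mu_{>j}(\xi+k_j)-\hat\mu_{>j}(k_j)|\le\int|e_\xi-1|\,d\mu_{>j}\to0.$$
Therefore $\hat\mu(\xi+k_j)=\hat\mu_j(\xi)\hat\mu_{>j}(\xi+k_j)\to z\hat\mu(\xi)$. The exponentials span a dense subspace of $L^2(\mu)$, so the lemma follows. ∎

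Give $\mathbb Z$ the Hausdorff topology whose basic open sets are the cosets of the groups $B_n\mathbb Z$.

**Lemma 3.** Let $\Lambda$ be a tree spectrum and let $A\subset\Lambda$ be relatively closed, with $\Lambda\setminus A$ infinite. For every gauge $\varphi$ there are continuum many $S\subset\mathbb Z\setminus A$ such that $A\cup S$ is a spectrum and $D_\varphi^+(S)=0$.

*Proof.* We first describe a *move*. Let $n$ be a level, $U$ a coset of $B_n\mathbb Z$ meeting $\Lambda$, and $k\in B_n\mathbb Z$. Replace $\Lambda\cap U$ by $(\Lambda\cap U)+k$. We claim that the result is a tree spectrum with the same levels.

By periodicity of $\hat\mu_n$, the space $H_U=\overline{\operatorname{span}}\{e_\xi:\xi\in U\}$ is orthogonal to every $e_\lambda$ with $\lambda\in\Lambda\setminus U$. So $\Lambda\cap U$ gives an orthonormal basis of $H_U$. Multiplication by $e_k$ maps $H_U$ unitarily onto itself, so the new set is a spectrum. At a level $n'\le n$, no residue modulo $B_{n'}$ changes. At a level $n'>n$, every difference that changes is still a zero of $\hat\mu_n$, and hence of $\hat\mu_{n'}$. This proves the claim.

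Let $(f_j)_{j\ge0}$ list each $e_\xi$, $\xi\in\mathbb Q$, infinitely often. Start with $\Lambda_0=\Lambda$ and $S_0=\emptyset$. We construct increasing finite sets $S_j$ disjoint from $A$, and tree spectra $\Lambda_j\supset A\cup S_j$ in which $A$ is closed and has infinite complement. The squared distance from $f$ to the closed span of $\{e_\lambda:\lambda\in A\cup S_j\}$ is
$$\Delta_j(f)=\sum_{\lambda\in\Lambda_j\setminus(A\cup S_j)}|\langle f,e_\lambda\rangle|^2.$$

Choose a nonempty finite $F\subset\Lambda_j\setminus(A\cup S_j)$ that carries at least half of this sum for $f=f_j$. Since $A$ is closed, there is a level $n$ at which the cosets $\lambda+B_n\mathbb Z$, $\lambda\in F$, are distinct and miss $A\cup S_j$. By Lemma 2, for each $\lambda\in F$ there are arbitrarily large $k\in B_n\mathbb Z$ with
$$|\langle f_j,e_{\lambda+k}\rangle|\ge\tfrac z2|\langle f_j,e_\lambda\rangle|.$$
For each $\lambda\in F$ in turn, move its coset by such a $k$ and adjoin $\lambda+k$ to $S_j$. This defines $\Lambda_{j+1}$ and $S_{j+1}$. All moves take place in cosets disjoint from $A$, so the inductive hypotheses persist. Moreover,
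$$\Delta_{j+1}(f_j)\le(1-z^2/8)\,\Delta_j(f_j).$$
Since $\Delta_j(f)$ is nonincreasing in $j$, we get $\Delta_j(e_\xi)\to0$ for all rational $\xi$. Hence $A\cup S$ is a spectrum, where $S=\bigcup S_j$.

The points $s_1,s_2,\dots$ of $S$ were chosen one at a time, each from a set unbounded above. Require $s_{i+1}-s_i\ge2h_i$, where $h_i>0$ is such that $\varphi(h)\ge(i+1)^2$ for $h\ge h_i$. Suppose an interval of radius $h$ contains at least two points of $S$, the last being $s_{i+1}$. Then $h\ge h_i$, so it contains at most $i+1\le\sqrt{\varphi(h)}$ points. Thus $D_\varphi^+(S)=0$. Allowing two choices for each $s_i$ gives continuum many increasing sequences, and hence continuum many sets. ∎

*Proof of Theorem B.1.* Put $D=D_\varphi^+(\Lambda)$ and choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)D>c$. Choose nonempty sets $F_j\subset\Lambda$, lying in open intervals of radii $h_j\to\infty$, with $\#F_j/\varphi(h_j)\to D$. After passing to a subsequence,
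$$p(U)=\lim_j\frac{\#(F_j\cap U)}{\#F_j}$$
exists for every basic coset $U$.

Enumerate $\Lambda=\{x_1,x_2,\dots\}$ and put $p_i=\inf_np(x_i+B_n\mathbb Z)$. Finitely many distinct points lie in disjoint cosets, so $\sum p_i\le1$. We can therefore choose $I$, and cosets $U_i\ni x_i$ for $i>I$, with $\sum_{i>I}p(U_i)<\varepsilon$. For each $l$, choose $j_l\ge l$ such that
$$F_l'=F_{j_l}\setminus\bigcup_{I<i\le l}U_i$$
has at least $(1-\varepsilon)\#F_{j_l}$ elements. Then $X=\bigcup_lF_l'$ satisfies $D_\varphi^+(X)>c$, and $X\cap U_i$ is finite for every $i>I$.

By Lemma 1, choose $A_0\subset X$ with $D_\varphi^+(A_0)=c$, and put $A=A_0\cup\{x_1,\dots,x_I\}$. Each point of $\Lambda\setminus A$ has a neighbourhood that meets $A$ in a finite set, so $A$ is closed in $\Lambda$. Its complement is infinite because $D_\varphi^+(A)=c<D$. Now apply Lemma 3. ∎

*Proof of Theorem B.2.* Choose increasing $t_i\ge2^i$ such that $|\hat\mu(\xi)|^2\le2^{-i}$ for $|\xi|\ge t_i$. Put $\varphi=i$ on $(t_i,t_{i+1}]$. Suppose a spectrum $\Gamma$ has $D_\varphi^+(\Gamma)<\infty$. Then $n_\Gamma(t_{i+1})\le Ci$ for large $i$, so $\Gamma$ has arbitrarily long gaps. For large $l$, choose $\xi$ with $\operatorname{dist}(\xi,\Gamma)\ge t_l$. Parseval's identity gives
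$$1=\sum_{\gamma\in\Gamma}|\hat\mu(\xi-\gamma)|^2\le\sum_{i\ge l}Ci2^{-i},$$
which is false for large $l$. ∎

## 3. Moran measures

We use a standard completeness criterion (compare [12, 5]) and include its proof.

**Lemma 4.** Let $\mu$ be given by (1), and let $n_j\uparrow\infty$. Suppose $\Lambda_1\subset\Lambda_2\subset\cdots$, where $\Lambda_j$ is orthogonal for $\mu_{n_j}$ and has $Q_{n_j}$ elements. If $|\hat\mu_{>n_j}|\ge\varepsilon>0$ on $\Lambda_j$ for all $j$, then $\bigcup\Lambda_j$ is a spectrum of $\mu$.

*Proof.* The measure $\mu$ is the image of the uniform product measure on $\prod\mathcal D_n$ under $\pi(d)=\sum d_n/B_n$. Let $\pi_n$ be the $n$-th partial sum. The functions $e_\lambda\circ\pi$, $\lambda\in\bigcup\Lambda_j$, are orthonormal. Let $P$ be the projection onto their closed span.

By dimension, the functions $e_\lambda\circ\pi_{n_j}$, $\lambda\in\Lambda_j$, form an orthonormal basis of the functions of the first $n_j$ coordinates. For such a function $f$,
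$$\|Pf\|^2\ge\sum_{\lambda\in\Lambda_j}|\hat\mu_{>n_j}(\lambda)|^2\,|\langle f,e_\lambda\circ\pi_{n_j}\rangle|^2\ge\varepsilon^2\|f\|^2.$$
By density this holds for all $f$, so $P$ is the identity. ∎

### Proof of Theorem A

**Step 1: tree spectra.** The transform of the $n$-th factor of $\mu$ vanishes exactly on $\rho_n(\mathbb Z\setminus q_n\mathbb Z)$. Since $\hat\mu_{>n}\to1$ pointwise,
$$\{\hat\mu=0\}=\bigcup_n\rho_n(\mathbb Z\setminus q_n\mathbb Z).\tag{3}$$

Suppose $r_{n+1}\ge2$ and $|\xi|\le B_n$. With $u=\xi/\rho_{n+1}\in[-\frac12,\frac12]$, the transform of the $(n+1)$-st factor has modulus at least $\sin(\pi u)/(\pi u)\ge2/\pi$. The measure $\mu_{>n+1}$ is carried by $[0,1/B_{n+1}]\subset[0,1/(4B_n)]$, so $|\hat\mu_{>n+1}(\xi)|\ge\cos(\pi/4)$. Thus
$$|\hat\mu_{>n}(\xi)|\ge\sqrt2/\pi\qquad(r_{n+1}\ge2,\ |\xi|\le B_n).\tag{4}$$
In particular, $\hat\mu(B_n)=\hat\mu_{>n}(B_n)$ does not tend to $0$.

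Following [8], for $w\in\{\pm1\}^{\mathbb N}$ put
$$\Lambda_n^w=\Big\{\sum_{i\le n}w_ix_i\rho_i:x_i\in\mathcal D_i\Big\},\qquad\Lambda^w=\bigcup_n\Lambda_n^w.$$
Write $\Lambda_n^\circ$ when all signs are positive. We have
$$\sum_{i\le n}(q_i-1)\rho_i\le\sum_{i\le n}(B_i-B_{i-1})<B_n,$$
so $\Lambda_n^w\subset(-B_n,B_n)$. If two digit strings first differ at place $i$, the difference of their sums is a zero of $\hat\mu_i$. By (4) and Lemma 4, each $\Lambda^w$ is a tree spectrum.

Each $\Lambda_n^w$ is a translate of $\Lambda_n^\circ$, so $n_{\Lambda^w}=n_{\Lambda^\circ}$. If $r_{n+1}\ge2$, the points $\rho_n$ and $-(q_n-1)\rho_n$ differ by $B_n$, so by (4) no orthogonal set contains both. Hence $\Lambda^w$ determines $w_n$ for each such $n$, and there are continuum many sets $\Lambda^w$.

**Step 2: extremality.** List $\Lambda^\circ$ as $0=\lambda_0<\lambda_1<\cdots$. Since $\Lambda_{n-1}^\circ\subset[0,\rho_n)$,
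$$\lambda_{aQ_{n-1}+l}=a\rho_n+\lambda_l\qquad(0\le a<q_n,\ 0\le l<Q_{n-1}).\tag{5}$$
We show by induction that every orthogonal set $F$ with $k+1$ points has diameter at least $\lambda_k$. The case $k=0$ is trivial. Otherwise write $k=aQ_{n-1}+l$ with $1\le a<q_n$ and $0\le l<Q_{n-1}$, and translate $F$ into $\mathbb Z$.

By (3), a zero of $\hat\mu$ not divisible by $B_{n-1}$ is a zero of $\hat\mu_{n-1}$. Since $\dim L^2(\mu_{n-1})\le Q_{n-1}$, the set $F$ meets at most $Q_{n-1}$ classes modulo $B_{n-1}$. Also by (3), points of $F$ in the same class differ by multiples of $\rho_n$.

If some class has at least $a+2$ points, then $\operatorname{diam}F\ge(a+1)\rho_n>\lambda_k$. Otherwise at least $l+1$ classes have exactly $a+1$ points. By the induction hypothesis, the largest of their minima is at least $\min F+\lambda_l$. Therefore $\operatorname{diam}F\ge\lambda_l+a\rho_n=\lambda_k$.

It follows that every orthogonal $\Gamma$ satisfies
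$$n_\Gamma(h)\le\#\{k:\lambda_k<2h\}=n_{\Lambda^\circ}(h).\tag{6}$$
This proves part 1. Part 2 follows from (6) and Theorem B, with the sets $\Lambda^w$ supplying the right endpoint.

**Step 3: dimensions.** Fix $0<s\le1$ such that $Q_n\le B_n^s$ for large $n$. The support of $\mu$ is covered by $Q_{n-1}$ intervals of length $q_n/B_n$. For $B_n^{-1}\le\delta\le B_{n-1}^{-1}$ and large $n$, it is therefore covered by at most
$$Q_{n-1}+\frac{Q_n}{B_n\delta}\le2\delta^{-s}$$
intervals of length $\delta$. Hence $\overline{\dim}_e\mu\le\kappa$. On the other hand, $n_{\Lambda^\circ}(B_n)\ge Q_n$, so $\dim\Lambda^\circ\ge\kappa$. By (2), $\dim\Lambda^\circ=\overline{\dim}_e\mu=\kappa$, and no spectrum has larger dimension.

For $s>0$, the definitions give the following facts.

* If $0<D_s^+(\Lambda)<\infty$, then $\dim\Lambda=s$.
* If $D_\varphi^+(\Lambda)=1$ for $\varphi=h^s/\log h$, then $\dim\Lambda=s$ and $D_s^+(\Lambda)=0$.
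* If $D_\varphi^+(\Lambda)=1$ for $\varphi=h^s\log h$, then $\dim\Lambda=s$ and $D_s^+(\Lambda)=\infty$.

For $0<s<\kappa$, the set $\Lambda^\circ$ has infinite density for all three gauges, so part 2 gives $G_s(\mu)=[0,\infty]$. For $s=\kappa>0$, the first two facts give all values below $D_\kappa^+(\Lambda^\circ)$, and the sets $\Lambda^w$ give the endpoint. Dimension $0$ is obtained from density $0$ for $\varphi=\log h$. This proves part 3.

**Step 4: the critical constant.** Let $q_n=q$ and $b_n=b$, so that $b^\kappa=q$. Put
$$C=\frac{q(b-1)}{b(q-1)},\qquad u_k=1+C\lambda_k.$$
Then $u_{q^n-1}=b^n$. If $k=aq^n+l$ with $1\le a<q$ and $0\le l<q^n$, then (5) gives $u_k=u_l+ab^n\frac{b-1}{q-1}$, with $u_l\le b^n$. Using the concavity of $x^\kappa$ twice,
$$u_k^\kappa-u_l^\kappa\ge q^n\Big[\Big(1+\frac a{q-1}(b-1)\Big)^\kappa-1\Big]\ge aq^n.$$
By induction $k+1\le u_k^\kappa$, and equality holds for $k=q^n-1$. By (6),
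$$D_\kappa^+(\Lambda^\circ)=\limsup_k\,(k+1)(2/\lambda_k)^\kappa=(2C)^\kappa.\qquad∎$$

### General Hadamard triples

Recall that $(b_n,\mathcal D_n,L_n)$ is a *Hadamard triple* if $L_n\subset\mathbb Z$ has $q_n$ elements and is orthogonal for $\delta_{\mathcal D_n/b_n}$. Consider the following condition.

**(E)** There are $\varepsilon,\delta\in(0,1)$ and $K\in\mathbb N$ such that, for all $n$ and $x\in[0,1]$, two distinct integers $k\in[0,K]$ satisfy $|\hat\mu_{>n}(B_n(x+k+y))|\ge\varepsilon$ for all $|y|<\delta$.

By [13, Corollary 3.3], (E) holds for the random convolutions considered there. In particular, it holds whenever the triples are drawn from a finite list and $q_n<b_n$ for all $n$.

**Corollary 5.** If (1) is generated by Hadamard triples and satisfies (E), then $G_s(\mu)=[0,\infty]$ for $0<s<\kappa$. If the triples are all equal, then also $G_\kappa(\mu)\supset[0,(K+2)^{-\kappa})$. Each of these values is attained by continuum many spectra.

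*Proof.* Taking $x=y=0$ in (E) shows that $\hat\mu$ does not tend to $0$. Normalize so that $0\in L_n\subset[0,b_n)$, and put $n_0=0$ and $\Lambda_0=\{0\}$. Choose $n_j>n_{j-1}$ so large that
$$\Lambda_{j-1}\subset[0,\delta B_{n_j}),\qquad|\hat\mu_{>n_j}|\ge\varepsilon\text{ on }\Lambda_{j-1},\qquad\frac{\log Q_{n_j}}{\log B_{n_j}}>\kappa-\frac1j.$$
In the set $\sum_{n_{j-1}<i\le n_j}B_{i-1}L_i$, replace each nonzero $l$ by $l+kB_{n_j}$, with $k$ given by (E) for $x=l/B_{n_j}$. Let $\Lambda_j$ be the sumset of the result and $\Lambda_{j-1}$.

Looking at the first differing digit gives orthogonality and the tree property at the levels $n_j$. By Lemma 4, $\bigcup\Lambda_j$ is a tree spectrum. It has at least $Q_{n_j}$ points in $[0,(K+2)B_{n_j}]$. Apply Theorem B and the three facts in Step 3. ∎

For general digit sets we do not determine the whole of $G_\kappa(\mu)$.

## 4. Proof of Theorem C

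### 4.1. A greedy Riesz product

A *weight* is a strictly positive trigonometric polynomial $p$ with integer frequencies and $\int_0^1p=1$. We identify it with the measure $p\,dx$ on $[0,1]$. If a finite set $F\subset\mathbb Z$ is orthogonal for $p$, put
$$\Delta(p,F,k)=1-\sum_{\lambda\in F}|\hat p(k-\lambda)|^2.$$
This is the squared distance in $L^2(p)$ from $e_k$ to the span of $\{e_\lambda\}_{\lambda\in F}$.

**Lemma 6.** Let $F\subset\mathbb Z$ be finite and orthogonal for a weight $p$. Let $k\in\mathbb Z$, $N\ge0$ and $\varepsilon>0$. There are a weight $p'$ with $\hat p'=\hat p$ on $\mathbb Z\cap[-N,N]$ and a finite set $F'\supset F$, orthogonal for $p'$, such that $\Delta(p',F',k)<\varepsilon$. The new points are chosen one at a time, and each may be any sufficiently large integer.

*Proof.* Put
$$g=e_k-\sum_{\lambda\in F}\langle e_k,e_\lambda\rangle_p\,e_\lambda,\qquad\Delta=\|g\|_{L^2(p)}^2\le1,$$
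and take $M\ge\max(1,\|g\|_\infty)$. For a large integer $a$, define
$$p^+=p\cdot\Big(1+\frac{e_a\bar g+e_{-a}g}{4M}\Big)\ge\frac p2.$$
If $a$ is large enough, $p^+$ and $p$ have the same Fourier coefficients in any prescribed finite range. We include in this range $[-N,N]$, $F-F$ and $k-F$. In particular, $p^+$ is a weight.

For any fixed trigonometric polynomial $u$ and all large $a$,
$$\langle u,e_a\rangle_{p^+}=\frac1{4M}\langle u,g\rangle_p,$$
because $upe_{-a}$ and $upge_{-2a}$ have integral zero. Taking $u=e_\lambda$ with $\lambda\in F$ shows that $F\cup\{a\}$ is orthogonal for $p^+$. Taking $u=e_k$ gives $\langle e_k,e_a\rangle_{p^+}=t$, where $t=\Delta/(4M)$.

The new residual is $g-te_a$. We may therefore repeat the step with
$$\Delta^+=\Delta-t^2,\qquad M^+=M+t.$$
Here $(M^+)^2=M^2+\Delta/2+t^2\le M^2+1$. So the successive values satisfy
$$0\le\Delta_{j+1}\le\Delta_j-\frac{\Delta_j^2}{16(M_0^2+j)}.$$
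Since the harmonic series diverges, $\Delta_j\to0$. Stop when $\Delta_j<\varepsilon$. ∎

**Lemma 7.** For every weight $p$ and every $N\geq0$, there is a weight $p'$ such that $\hat p'=\hat p$ on $\mathbb Z\cap[-N,N]$ and $\hat p'$ has no zero in $\mathbb R\setminus\mathbb Z$.

*Proof.* Fix an integer $M>N$ and put $p'=p+u\cos2\pi Mx+v\sin2\pi Mx$, with $u,v$ real and small. For $\xi\notin\mathbb Z$,
$$\hat p'(\xi)=\hat p(\xi)+\frac{e^{2\pi i\xi}-1}{2\pi i}\cdot\frac{u\xi+ivM}{\xi^2-M^2}.$$
This vanishes for exactly one pair $(u,v)\in\mathbb R^2$, which depends smoothly on $\xi\in\mathbb R\setminus\mathbb Z$. These pairs form a planar null set. Choose $(u,v)$ outside it. ∎

### 4.2. Construction of the measure

Let $T$ be either the tree of all finite sequences of positive integers or the tree of initial segments of one infinite sequence. Enumerate its nodes as $\sigma_1,\sigma_2,\dots$, with ancestors before descendants. For an infinite branch $\alpha$, let $\alpha|j$ be its initial segment of length $j$.

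We shall choose a sequence of *blocks*
$$C_v=a_v+d_v\{0,\dots,m_v-1\},\qquad v=1,2,\dots,$$
whose parameters are positive integers satisfying
$$d_v>6\max C_{v-1},\qquad a_v\ge6m_vd_v,\qquad a_v\ge2^{m_1+\dots+m_v},\tag{7}$$
where $\max C_0=0$. Any sufficiently large integer can be appended as a block with $m_v=1$.

Each node $\sigma$ receives one block $P_\sigma$, followed by finitely many one-point blocks. Let $F_\sigma$ be the union of the blocks of $\sigma$ and its ancestors. Put
$$Z_n=\bigcup_{i\le n}(F_{\sigma_i}-F_{\sigma_i})\setminus\{0\},\qquad K_n=\{\xi:|\xi|\le n,\ \operatorname{dist}(\xi,\mathbb Z)\ge1/n\}.$$

Start with $p_0=1$ and $N_0=0$. At stage $n$ we choose the blocks of $\sigma=\sigma_n$, a weight $p_n$, and an integer $N_n\ge\max(N_{n-1},n+\max F_\sigma)$ such that:

* **(a)** $\hat p_n=\hat p_{n-1}$ on $\mathbb Z\cap[-N_{n-1},N_{n-1}]$.
* **(b)** The integer zeros of $\hat p_n$ in $[-N_n,N_n]$ are exactly the points of $Z_n$.
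* **(c)** $\Delta(p_n,F_\sigma,k)<1/n$ for all integers $|k|\le n$.
* **(d)** If a probability measure $\nu$ on $[0,1]$ has $\hat\nu=\hat p_n$ on $\mathbb Z\cap[-N_n,N_n]$, then $\hat\nu$ has no zero in $K_n$.

The stage has four steps.

*First,* let $F$ be the set $F_\tau$ of the parent $\tau$ of $\sigma$, or $\emptyset$ if $\sigma$ is the root. It is orthogonal for $p_{n-1}$. Choose the block $P_\sigma=a+d\{0,\dots,m-1\}$ subject to (7) and $d>\deg p_{n-1}$. All new differences have modulus at least $d$, so $F\cup P_\sigma$ is orthogonal for $p_{n-1}$. **Here $d$ may be any sufficiently large integer, and then $m$ may be any positive integer.** We use this freedom in §4.4.

*Second,* apply Lemma 6 successively for $k=-n,\dots,n$, starting from $p_{n-1}$ and $F\cup P_\sigma$, and add the new points as one-point blocks. Each time, take $N$ to be at least $N_{n-1}$ and at least $n$ plus the largest point chosen so far. This preserves the estimates already obtained. We now have $F_\sigma$, and a weight that satisfies (a) and (c) and whose transform vanishes on $Z_n$.

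*Third,* apply Lemma 7 with $N=\max(N_{n-1},n+\max F_\sigma)$. We obtain a weight $p$ with the same properties, whose transform has no noninteger zero.

There are now $N_n\ge N$ and $\eta>0$ with the following property: if a probability measure $\nu$ on $[0,1]$ satisfies $|\hat\nu(k)-\hat p(k)|<\eta$ for all integers $|k|\le N_n$, then $\hat\nu$ has no zero in $K_n$. Indeed, otherwise compactness gives $\nu$ and $\xi\in K_n$ with $\hat\nu=\hat p$ on $\mathbb Z$ and $\hat\nu(\xi)=0$. Then $\nu$ and $p\,dx$ have the same image in $\mathbb R/\mathbb Z$. This image has no atom, so $\nu=p\,dx$, a contradiction.

*Fourth,* add to $p$ a small nonzero multiple of $\cos2\pi kx$ for each integer $0<k\le N_n$ such that $k\notin Z_n$ and $\hat p(k)=0$. By (b) at the previous stage, all these $k$ exceed $N_{n-1}$. If the multiples are small enough, the resulting weight $p_n$ satisfies (a)–(d).

Let $\mu$ be a weak limit point of $(p_n)$ on $[0,1]$. By (a), $\hat\mu=\hat p_n$ on $\mathbb Z\cap[-N_n,N_n]$. By (b) and (d),
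$$\{\xi\in\mathbb R:\hat\mu(\xi)=0\}=Z:=\bigcup_nZ_n.\tag{8}$$

For each branch $\alpha$, the infinite set $\Lambda_\alpha=\bigcup_jF_{\alpha|j}\subset\mathbb N$ is orthogonal for $\mu$. Bessel's inequality, applied to the indicator of a point, shows that $\mu$ has no atoms. Thus the $e_k$, $k\in\mathbb Z$, span a dense subspace of $L^2(\mu)$. By (c), each $e_k$ lies in the closed span of $\{e_\lambda\}_{\lambda\in\Lambda_\alpha}$. So every $\Lambda_\alpha$ is a spectrum.

The measure $\mu$ is singular. Otherwise there are $f\in L^2(\mu)$ and a set $Y\subset[0,1]$ of positive length with $f\,d\mu=1_Y\,dx$. Parseval's identity for $fe_{-l}$, $l\in\mathbb N$, would give
$$\|f\|^2=\sum_{\lambda\in\Lambda_\alpha}|\widehat{1_Y}(-l-\lambda)|^2\le\sum_{k>l}|\widehat{1_Y}(-k)|^2.$$
The right side tends to $0$ as $l\to\infty$, a contradiction.

### 4.3. There are no other spectra

**Lemma 8.** The spectra of $\mu$ are exactly the sets $x\pm\Lambda_\alpha$, where $x\in\mathbb R$ and $\alpha$ is a branch of $T$.

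*Proof.* Translates and reflections of spectra are spectra. For the converse, let $W=\bigcup C_v$. Lift each point $a_v+kd_v\in C_v$ to $\mathbf a_v+k\mathbf d_v$ in the free abelian group on the symbols $\mathbf a_v,\mathbf d_v$.

We claim that if a signed sum of at most six points of $W$ vanishes, then so does its lift. If not, let $v$ be the largest index for which the coefficients $(x,y)$ of $(\mathbf a_v,\mathbf d_v)$ are not both zero. Since $|y|\le6(m_v-1)$, (7) gives $|xa_v+yd_v|\ge d_v$. The earlier blocks contribute at most $6\max C_{v-1}<d_v$ in modulus, a contradiction.

Consequently each element of $W-W$ has a well-defined lift, and lifts respect every relation $\gamma-\gamma'=\gamma''$ within $W-W$. A lift is either *short*, of the form $k\mathbf d_w$ with $|k|<m_w$, or *long of type $(v,u)$*, of the form
$$(\mathbf a_v+k\mathbf d_v)-(\mathbf a_u+l\mathbf d_u),\qquad v\ne u,\quad0\le k<m_v,\quad0\le l<m_u.\tag{9}$$

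Let $\Gamma$ be a spectrum, translated so that $0\in\Gamma$. It is infinite, and $\Gamma-\Gamma\subset W-W$ by (8). Two nonzero short elements of $\Gamma$ have the same index $w$, since otherwise their difference is neither short nor long. So $\Gamma$ has finitely many short elements. Each type contains finitely many elements, so infinitely many types occur in $\Gamma$.

If types $(v,u)$ and $(v',u')$ occur, then $v=v'$ or $u=u'$. Otherwise there is no cancellation in $\mathbf a_v-\mathbf a_u-\mathbf a_{v'}+\mathbf a_{u'}$, and the difference is again neither short nor long. It follows that all types share their first index or all share their second. Replacing $\Gamma$ by $-\Gamma$ if necessary, assume they share the second index $u$.

The difference of long elements with first indices $v\ne v'$ has type $(v,v')$, so its $\mathbf d_u$-coefficient is zero. Since at least two first indices occur, all long elements of $\Gamma$ have the same $l$ in (9). Put $x=a_u+ld_u$. Then $\gamma+x\in W$ for every long $\gamma\in\Gamma$, and also for $\gamma=0$.

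If $\gamma\in\Gamma$ has lift $k\mathbf d_w\ne0$, subtract it from a long element whose first index $v$ differs from $w$. The result has type $(v,u)$. This forces $w=u$ and $0\le l+k<m_u$, so $\gamma+x\in C_u$. Thus $\Gamma+x\subset W$.

Suppose $\Gamma+x$ meets two different blocks $C_v$ and $C_{v'}$. Then $Z$ contains an element of type $(v,v')$. By uniqueness of lifts and the definition of $Z$, both blocks lie in a common $F_\sigma$. So the nodes whose blocks meet $\Gamma+x$ form an infinite chain, and $\Gamma+x\subset\Lambda_\alpha$ for some branch $\alpha$. Both sets are spectra, so they are equal. ∎

### 4.4. Prescribing dimensions and densities

Suppose an interval of radius $h$ meets at least two blocks, the last being $C_v$. By (7), $2h\ge a_v/2$, and the interval contains at most $m_1+\dots+m_v\le\log_2(4h)$ points of $W$.

Fix a branch $\alpha$, and let $d(j)$ and $m(j)$ be the step and the size of $P_{\alpha|j}$. Then $d(j)\to\infty$, and the preceding bound gives
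$$n_{\Lambda_\alpha}(h)=\sup_j\min\big(m(j),\,2h/d(j)\big)+O(\log h).$$
For $0<s<1$, the function $h^{-s}\min(m,2h/d)$ is largest at $h=md/2$. Finitely many indices $j$ contribute only a bounded amount to the count. Therefore
$$D_s^+(\Lambda_\alpha)=\limsup_j\frac{m(j)}{\big(m(j)d(j)/2\big)^s},\qquad\dim\Lambda_\alpha=\limsup_j\frac{\log m(j)}{\log\big(m(j)d(j)\big)}.\tag{10}$$
The second formula follows from the first by varying $s$.

*Existence in part 1.* Let $E\subset[0,1]$ be the image of a continuous map $\Phi$ on $\mathbb N^{\mathbb N}$, and use the full tree. For $\sigma$ of length $j$, choose $t_\sigma\in(0,1)$ within $1/(j+1)$ of $\Phi(\sigma111\ldots)$. Then $t_{\alpha|j}\to\Phi(\alpha)$ for every $\alpha$.

For the block $P_\sigma$, take $m=\lceil d^{\,t_\sigma/(1-t_\sigma)}\rceil$, with $d$ so large that $\log m/\log(md)$ is within $1/(j+1)$ of $t_\sigma$. By (10), $\dim\Lambda_\alpha=\Phi(\alpha)$. Lemma 8 gives $\operatorname{Dim}(\mu)=E$.

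*Part 3.* Do the same with the one-branch tree and $\Phi\equiv t$.

*Part 2.* Let $\Phi$ map $\mathbb N^{\mathbb N}$ continuously onto $E\subset[0,\infty]$. As above, choose $c_\sigma\in(0,\infty)$ with $c_{\alpha|j}\to\Phi(\alpha)$ for every $\alpha$. For $\sigma$ of length $j$, take
$$m=\big\lceil(2^{-s}c_\sigma d^s)^{1/(1-s)}\big\rceil.$$
As $d\to\infty$, we have $m/(md/2)^s\to c_\sigma$ and $\log m/\log(md)\to s$. Choose $d$ so large that both errors are less than $1/(j+1)$. By (10), $\dim\Lambda_\alpha=s$ and $D_s^+(\Lambda_\alpha)=\Phi(\alpha)$. Apply Lemma 8.

*Necessity in part 1.* Let $\mu$ be any singular continuous spectral measure. Its spectra are countably infinite. They are uniformly separated because $\hat\mu\ne0$ near $0$, so $\emptyset\ne\operatorname{Dim}(\mu)\subset[0,1]$.

A sequence $(\lambda_i)\in\mathbb R^{\mathbb N}$ enumerates a spectrum without repetition if and only if
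$$\hat\mu(\lambda_i-\lambda_j)=0\quad(i\ne j),\qquad\sum_i|\hat\mu(\xi-\lambda_i)|^2=1\quad(\xi\in\mathbb Q).$$
These conditions define a Borel set. On it, the Beurling dimension is a Borel function, since rational centres and integer radii suffice in its definition. The image of a Borel set under a Borel map is analytic. ∎
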